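\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bD}{\mathbf D}
\newcommand{\bH}{\mathbf H}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[A short proof of the generalized Cauchy formula]
{Integrals of logarithmic forms and intersection numbers:\\
a short proof of the generalized Cauchy formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the generalized Cauchy formula of Hanamura, Kimura
and Terasoma for admissible semi-algebraic chains in $(\PP^1_\CC)^n$,
including the convergence of the integrals in it. The formula is obtained by
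integrating an identity between intersection numbers with products of
circles and rays.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Put $P^n=(\PP^1_\CC)^n$ and
\[
\omega_n=\frac1{(2\pi i)^n}\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}.
\]
In the two papers \cite{HKT1} and \cite{HKT2}, Hanamura, Kimura and Terasoma
establish the \emph{generalized Cauchy formula}
\begin{equation}\label{eq:main}
\int_{\delta\gamma}\omega_n=\int_{\partial\gamma}\omega_{n-1}.
\end{equation}
Here $\gamma$ is a semi-algebraic $(n+1)$-chain, $\delta\gamma$ is its
boundary, and $\partial\gamma$ is the alternating sum of its intersections
with the polar divisors $\{z_j=0\}$ and $\{z_j=\infty\}$. The hypothesis is
that, away from the divisors $\{z_j=1\}$, both $\gamma$ and $\delta\gamma$
meet every intersection of polar divisors in at most the expected dimension.
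The formula underlies their Hodge realization of the mixed Tate motives of
Bloch and Kriz \cite{BK}. The purpose of this paper is to give a short proof
of \eqref{eq:main}, and of the absolute convergence of both sides, under the
same hypothesis. We take definitions from \cite{HKT2}, but we use no result
of \cite{HKT1} or \cite{HKT2}.

The method can already be seen for $n=1$. Let $\gamma$ be a $2$-chain in
$\PP^1_\CC$ whose boundary avoids $0$ and $\infty$, and which covers these
points $m_0$ and $m_\infty$ times. In polar coordinates
\[
\omega_1=\frac{dr}{2\pi i\,r}+\frac{d\theta}{2\pi}.
\]
To integrate the two terms over $\delta\gamma$, it is enough to know how
often, counted with signs, $\delta\gamma$ crosses a general circle
$\{r=\text{const}\}$ and a general ray $\{\theta=\text{const}\}$. These
numbers are $0$ and $m_0-m_\infty$. Hence
$\int_{\delta\gamma}\omega_1=m_0-m_\infty$.

For general $n$ we count intersections with products of $n$ circles and rays.
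A general such product misses the divisors $\{z_j=1\}$, and it misses the
points of $\gamma$ that lie on two or more polar divisors. So these two loci,
which are the source of difficulty in \eqref{eq:main}, do not enter the count.

In \S\ref{sec:chains} we recall the definitions and express $\partial\gamma$
by winding numbers. In \S\ref{sec:rays} we define the intersection numbers.
In \S\ref{sec:cauchy} we prove the formula. The convergence comes from the
inequalities of \L ojasiewicz and H\"older, and the identity between
intersection numbers comes from one explicit homotopy.

We now compare this with earlier work. The proof in \cite[\S4]{HKT2} applies
a Stokes formula for semi-algebraic sets and passes to a limit three times:
near one polar divisor, near the intersections of several, and near
$\{z_j=1\}$. It depends on a convergence theorem and two estimates for
integrals over shrinking tubes \cite[Theorems 4.4, 4.7, 4.8]{HKT1}, which in
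turn rest on the blow-up arguments of \cite[\S3]{HKT1}. Kimura's extension
to quasi-projective varieties \cite{Ki1} and his application \cite{Ki2} build
on that proof, and we know of no other. The present argument needs no Stokes
formula, no cut-off functions or tube estimates, and no blow-ups.

Several ingredients are borrowed. The use of polar coordinates and of a
\L ojasiewicz inequality for the convergence, and the bound for an integral
by the volume of an image, come from \cite{HKT1}. The grouping of the
simplexes of $\gamma$ according to their intersection with the polar divisor,
and the cancellation in Lemma \ref{lem:link} (2), appear in
\cite[\S4.3]{HKT2}. We owe the idea of evaluating a logarithmic integral by a
mapping degree to Khovanskii's proof of a lemma of Kontsevich \cite{Kh}.
Intersections with products of rays occur in the regulator formula of Kerr,
Lewis and M\"uller-Stach \cite{KLM}, and rays with perturbed directions are
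used by Li \cite{Li}.

\section{Admissible chains and the cubical differential}\label{sec:chains}

\subsection{Semi-algebraic sets}
We set $\dim\emptyset=-\infty$. The following standard facts will be used.
\begin{enumerate}
\item[(S1)] The image of a semi-algebraic set under a semi-algebraic map is
semi-algebraic, of no larger dimension. A semi-algebraic set has the same
dimension as its Zariski closure \cite[\S2.2, \S2.8]{BCR}.
\item[(S2)] The finite fibers of a continuous semi-algebraic map have bounded
cardinality \cite[Theorem 9.3.2]{BCR}.
\item[(S3)] (\L ojasiewicz inequality.) Let $f,g$ be continuous
semi-algebraic functions on a compact semi-algebraic set. If $f$ vanishes
wherever $g$ does, then $c|f|^N\le |g|$ for some $c>0$ and some integer $N>0$
\cite[Corollary 2.6.7]{BCR}.
\end{enumerate}

\subsection{Admissible chains and face maps}\label{subsec:def}
This subsection recalls definitions from \cite[\S\S2--3]{HKT2}. For
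$1\le j\le n$ and $\alpha\in\{0,\infty\}$ put
\[
H_{j,\alpha}=\{z_j=\alpha\},\qquad
\bH^n=\bigcup_{j,\alpha}H_{j,\alpha},\qquad
\bD^n=\bigcup_j\{z_j=1\}.
\]
A \emph{cubical face} is a non-empty intersection of some of the
$H_{j,\alpha}$. We count $P^n$ as the face of codimension $0$. A face of
complex codimension $k$ is identified with $P^{n-k}$ by the remaining
coordinates. It meets $\bD^n$ in $\bD^{n-k}$. The space $P^0$ is a point,
with $\bH^0=\bD^0=\emptyset$ and $\omega_0=1$.

Let $K$ be a finite semi-algebraic triangulation of $P^n$ such that
\begin{enumerate}
\item $\bD^n$ is a subcomplex,
\item the interior $\sigma^\circ$ of each simplex $\sigma$ is a smooth
submanifold, and
\item each union of cubical faces is a full subcomplex, so that its
intersection with a simplex is empty or a face of that simplex.
\end{enumerate}
Every good triangulation in the sense of \cite[Definition 3.1]{HKT2} has
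these properties, and they pass to the cubical faces. Simplexes are closed,
and $\dot\sigma=\sigma-\sigma^\circ$. Convex combinations refer to the linear
structure of $K$. The join is oriented by
$[v_0,\dots,v_k]*[v_{k+1},\dots,v_l]=[v_0,\dots,v_l]$. Chains and homology
have rational coefficients, and $|c|$ is the support of a chain $c$.

\begin{definition}
An $m$-simplex $\sigma$ of $K$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\dim\bigl((\sigma\cap H)-\bD^n\bigr)\le m-2\codim H
\end{equation}
for all cubical faces $H$. A chain is admissible if every simplex occurring
in it is. The group $AC_m(K,\bD^n;\QQ)$ consists of the $m$-chains $\gamma$,
modulo chains in $\bD^n$, for which $\gamma$ and $\delta\gamma$ are
admissible. Its inductive limit under subdivision is $AC_m(P^n,\bD^n;\QQ)$.
\end{definition}

Let $H=H_{j,\alpha}$, and let $\zeta$ be $z_j$ if $\alpha=0$ and $1/z_j$ if
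$\alpha=\infty$. The Thom class in $H^2(P^n,P^n-H)$ assigns to a relative
$2$-cycle in $\{\zeta\ne\infty\}$ the winding number of $\zeta$ along its
boundary. A \emph{Thom cocycle} is a simplicial cocycle $T$ which vanishes on
the simplexes disjoint from $H$ and represents this class. Order the vertices
so that, in each simplex, those on $H$ come last. The \emph{face map} is
$\partial_{j,\alpha}\gamma=T\cap\gamma$, where
\[
T\cap[v_0,\dots,v_m]=T([v_0,v_1,v_2])\,[v_2,\dots,v_m]
\qquad(v_0<\dots<v_m).
\]
Its values are chains in $H=P^{n-1}$ modulo $\bD^{n-1}$. The \emph{cubical
differential} is
\[
\partial=\sum_{j=1}^n(-1)^{j-1}(\partial_{j,0}-\partial_{j,\infty}).
\]

\subsection{The cubical differential and winding numbers}
Let $\gamma$ be an $(n+1)$-chain of $K$ such that $\gamma$ and $\delta\gamma$
are admissible. Let $\Sigma$ be the set of $(n-1)$-simplexes
$\tau\subset|\gamma|\cap\bH^n$ with $\tau\not\subset\bD^n$. We orient each of
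them.

\begin{lemma}\label{lem:link}
\begin{enumerate}
\item Each $\tau\in\Sigma$ lies in one $H_{j,\alpha}$, and $\tau^\circ$ meets
no other. We write $j=j(\tau)$. As a simplex in $H_{j,\alpha}=P^{n-1}$,
$\tau$ is admissible.
\item The terms of $\gamma$ whose simplexes contain $\tau$ add up to
$\lambda_\tau*\tau$, where $\lambda_\tau$ is a $1$-cycle. We have
$|\lambda_\tau*\tau|\cap\bH^n=\tau$.
\item Let $w_\tau$ be the winding number of $z_{j(\tau)}$ along
$\lambda_\tau$. For any choice of Thom cocycles and orderings,
\[
\partial\gamma=\sum_{\tau\in\Sigma}(-1)^{j(\tau)-1}w_\tau\,\tau .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
An open simplex is either contained in a given subcomplex or disjoint from
it. So (1) follows from \eqref{eq:adm}, applied to a simplex of $\gamma$
containing $\tau$.

(2) Let $\sigma\supset\tau$ be a simplex of $\gamma$. Then $\sigma\cap\bH^n$
is a face of $\sigma$ containing $\tau$. It is not contained in $\bD^n$, so
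its dimension is at most $n-1$, and it equals $\tau$. Define the $1$-chain
$\lambda_\tau$ as in the statement. The coefficient of a vertex $x$ in
$\delta\lambda_\tau$ is the coefficient of $x*\tau$ in $\delta\gamma$. It is
zero, because the $n$-simplex $x*\tau$ is not admissible.

(3) Fix $H=H_{j,\alpha}$, and let $\sigma=[v_0,\dots,v_{n+1}]$ be a simplex
of $\gamma$ with increasing vertices. If $v_2\notin H$, then $[v_0,v_1,v_2]$
misses $H$. So $T\cap\sigma$ vanishes modulo $\bD^n$ unless
$[v_2,\dots,v_{n+1}]$ lies in $H$ and belongs to $\Sigma$. Conversely, if
$\tau\in\Sigma$ and $\tau\subset\sigma\cap H$, then by (2) the vertices of
$\tau$ are $v_2,\dots,v_{n+1}$. As $w_\tau\tau$ does not depend on the
orientation, we may take $\tau=[v_2,\dots,v_{n+1}]$. Its coefficient in
$T\cap\gamma$ is then $T(\lambda_\tau*v_2)$. The chain $\lambda_\tau*v_2$
meets $\bH^n$ only at $v_2$, and its boundary is $\lambda_\tau$. Hence the
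coefficient is $w_\tau$ if $\alpha=0$, and $-w_\tau$ if $\alpha=\infty$.
\end{proof}

\section{Products of circles and rays}\label{sec:rays}

\subsection{Polar coordinates}
Let $J\subset\{1,\dots,n\}$. For each index $j$ we define an oriented
$1$-manifold $Y_j\subset\CC$, a map $p_j:\CC^*\to Y_j$, a form $\mu_j$ on
$Y_j$, and closed sets $F_{y_j}\subset\PP^1_\CC$ for $y_j\in Y_j$, by the
following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 & Y_j & p_j(z) & \mu_j & F_{y_j}\\ \hline
j\in J & (0,\infty) & |z| & dr/(2\pi i\,r) & \{|z|=y_j\}\\
j\notin J & S^1 & z/|z| & d\theta/(2\pi) & \{ry_j\mid 0\le r\le\infty\}
\end{array}
\]
Put $Y=Y_J=\prod_jY_j$, $p_J=\prod_jp_j:(\CC^*)^n\to Y$,
$\mu_J=\mu_1\wedge\dots\wedge\mu_n$ and $F_y=\prod_jF_{y_j}$. Then
$F_y\cap(\CC^*)^n=p_J^{-1}(y)$, and
\begin{equation}\label{eq:polar}
\omega_n=\sum_Jp_J^*\mu_J .
\end{equation}
By allowing circles of radius $0$, we define $F_y$ for all $y$ in the closure
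$\overline Y$ of $Y$ in $\CC^n$.

\subsection{General position}

\begin{definition}
A semi-algebraic set $S\subset P^n$ is \emph{thin} if
\[
\dim\bigl((S\cap H)-\bD^n\bigr)<n-\codim H
\]
for all cubical faces $H$, including $H=P^n$.
\end{definition}

For example, $\bD^n$ is thin, and so is the boundary of an admissible
$n$-simplex.

\begin{lemma}\label{lem:thin}
Let $S$ be thin. Then $Z=\{y\in\overline Y\mid F_y\cap S\ne\emptyset\}$ has
measure zero, and some non-zero $f\in\CC[y_1,\dots,y_n]$ vanishes on $Z$.
\end{lemma}

\begin{proof}
Let $z\in F_y\cap S$. If $z\in\bD^n$, then some $y_j$ equals $1$. Otherwise
let $H$ be the smallest cubical face containing $z$, and let $k$ be its
codimension. For the $n-k$ indices with $z_j\ne0,\infty$ we have
$y_j=p_j(z_j)$. By (S1), these $n-k$ coordinates of $y$ are confined to a
semi-algebraic set of dimension $<n-k$ which depends only on $H$ and $S$.
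Thus the semi-algebraic set $Z$ has dimension $<n$, and hence measure zero.

By (S1) again, some polynomial in the $y_j$ and $\bar y_j$ vanishes on $Z$
but not on all of $\overline Y$. On $\overline Y$ we have $\bar y_j=y_j$ for
$j\in J$ and $\bar y_j=1/y_j$ for $j\notin J$. Clearing denominators gives
$f$.
\end{proof}

\subsection{Intersection numbers}
For $y\in Y$ put $E_y=F_y\cap\bH^n$. The space $P^n-E_y$ is the union of the
open sets $(\CC^*)^n$ and $P^n-F_y$. So excision and $p_J$ give a
homomorphism
\begin{align*}
N_y:H_n(P^n-E_y,\,P^n-F_y)&\simeq H_n\bigl((\CC^*)^n,(\CC^*)^n-F_y\bigr)\\
&\to H_n(Y,Y-\{y\})=\QQ .
\end{align*}
The \emph{intersection number} $N_y(c)$ is thus defined for every $n$-chain
$c$ which misses $E_y$ and whose boundary misses $F_y$. It has the following
properties.
\begin{enumerate}
\item[(N1)] $N_y(c)=0$ if $c$ misses $F_y$, or if $c$ is a boundary in
$P^n-E_y$.

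\item[(N2)] Write $y=(y_1,y')$. Let $a$ be a $1$-cycle in $\CC^*$ with
winding number $w$, and let $b$ be a chain in $P^{n-1}$ for which $N_{y'}(b)$
is defined. Then $N_y(a\times b)$ equals $wN_{y'}(b)$ if $1\notin J$, and $0$
if $1\in J$. Indeed, $p_J$ is a product map, so
$N_y(a\times b)=N_{y_1}(a)N_{y'}(b)$, and $N_{y_1}(a)$ is read off from the
class of $p_1(a)$ in $H_1(Y_1)$.

\item[(N3)] Let $\nu\not\subset\bD^n$ be an admissible $n$-simplex, so that
$\nu^\circ\subset(\CC^*)^n$. For almost all $y$, the set $F_y$ misses
$\dot\nu$ (Lemma \ref{lem:thin}) and $y$ is a regular value of
$p_J|_{\nu^\circ}$ (Sard's theorem). Then $\nu\cap F_y$ is compact and
discrete, hence finite. The number $N_y(\nu)$ counts its points with the
signs of the Jacobian of $p_J|_{\nu^\circ}$.
\end{enumerate}

\section{The generalized Cauchy formula}\label{sec:cauchy}

\subsection{Statement of the formula}
For an admissible $n$-chain $c=\sum b_\nu\nu$ we write, following
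\cite{HKT2},
\[
\int_c\omega_n=\sum_{\nu\not\subset\bD^n}b_\nu\int_{\nu^\circ}\omega_n,
\qquad
I_n(c)=(-1)^{n(n-1)/2}\int_c\omega_n .
\]
Integrals of $p_J^*\mu_J$ over chains are understood in the same way. The two
parts of the next theorem are Theorems 4.1 and 4.3 of \cite{HKT2}.

\begin{theorem}[Generalized Cauchy formula]\label{thm:main}
\begin{enumerate}
\item For every admissible $n$-simplex $\nu\not\subset\bD^n$, the integral
$\int_{\nu^\circ}\omega_n$ is absolutely convergent.
\item For $n\ge1$ and every $\gamma\in AC_{n+1}(P^n,\bD^n;\QQ)$,
\[
I_{n-1}(\partial\gamma)+(-1)^nI_n(\delta\gamma)=0 .
\]
\end{enumerate}
\end{theorem}

The exponents $(n-1)(n-2)/2$ and $n+n(n-1)/2$ differ by $2n-1$, so (2) is the
equality \eqref{eq:main}. By definition, its two sides are computed from a
representative of $\gamma$ on a good triangulation $K$. We fix any such
representative and use the notation of Lemma \ref{lem:link}.

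\subsection{Reduction of Theorem \ref{thm:main} to two propositions}
Let $J\subset\{1,\dots,n\}$. For $\tau\in\Sigma$, let $y^\tau$ be obtained
from $y\in Y_J$ by omitting the coordinate $y_{j(\tau)}$.

\begin{proposition}\label{prop:average}
Let $\nu\not\subset\bD^n$ be an admissible $n$-simplex. Then
\[
\int_{\nu^\circ}p_J^*\mu_J=\int_{Y_J}N_y(\nu)\,\mu_J,
\]
and both integrals converge absolutely.
\end{proposition}

\begin{proposition}\label{prop:count}
For almost all $y\in Y_J$,
\begin{equation}\label{eq:count}
N_y(\delta\gamma)=
\sum_{\tau\in\Sigma,\ j(\tau)\notin J}(-1)^{j(\tau)-1}w_\tau N_{y^\tau}(\tau).
\end{equation}
\end{proposition}

They are proved in \S\ref{subsec:average} and \S\ref{subsec:count},
independently of each other.

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions
\ref{prop:average} and \ref{prop:count}]
Part (1) follows from \eqref{eq:polar} and Proposition \ref{prop:average}.

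For (2), integrate \eqref{eq:count} against $\mu_J$. On the left, simplexes
in $\bD^n$ contribute nothing, since $F_y$ misses $\bD^n$ for almost all $y$.
Proposition \ref{prop:average} applies to the other simplexes of
$\delta\gamma$. On the right, the omitted variable contributes the factor
$\int_{S^1}d\theta/2\pi=1$, and Proposition \ref{prop:average} applies to
$\tau\subset P^{n-1}$ by Lemma \ref{lem:link} (1). We obtain
\[
\int_{\delta\gamma}p_J^*\mu_J
=\sum_{\tau\in\Sigma,\ j(\tau)\notin J}(-1)^{j(\tau)-1}w_\tau
\int_{\tau^\circ}\ \bigwedge_{l\ne j(\tau)}p_l^*\mu_l .
\]
Now sum over $J$. For fixed $\tau$, the set $J$ runs over all subsets of
$\{1,\dots,n\}-\{j(\tau)\}$. So \eqref{eq:polar} and Lemma \ref{lem:link} (3)
give
\[
\int_{\delta\gamma}\omega_n
=\sum_{\tau\in\Sigma}(-1)^{j(\tau)-1}w_\tau\int_{\tau^\circ}\omega_{n-1}
=\int_{\partial\gamma}\omega_{n-1}.\qedhere
\]
\end{proof}

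\subsection{Proof of Proposition \ref{prop:average}}\label{subsec:average}
We begin with a lemma of calculus.

\begin{lemma}\label{lem:calculus}
Let $Q=[0,1]^m\times(S^1)^{n-m}\subset\CC^n$, with the product of the length
measures.
\begin{enumerate}
\item Let $f\in\CC[y_1,\dots,y_n]$ be non-zero, and let $\eta>0$ satisfy
$\eta\deg f<1$. Then $|f|^{-\eta}$ is integrable on $Q$.
\item For $1\le k\le m$ let $f_k\in\CC[y_{k+1},\dots,y_n]$ be non-zero. Then
$1/(y_1\cdots y_m)$ is integrable on
$\{y\in Q\mid |f_k(y)|\le y_k\text{ for }1\le k\le m\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $n$, the case $n=0$ being trivial. Let $d$ be the
degree of $f$ in $y_1$, and let $a(y')$ be the leading coefficient. By
induction $|a|^{-\eta}$ is integrable, so we may assume $d>0$. Where
$a(y')\ne0$, write $f=a(y')\prod_{l=1}^d(y_1-\xi_l)$. Then
\[
|f|^{-\eta}\le|a(y')|^{-\eta}\sum_{l=1}^d|y_1-\xi_l|^{-\eta d}.
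\]
Since $\eta d<1$, the integral of $|y_1-\xi|^{-\eta d}$ over $[0,1]$ or $S^1$
is bounded independently of $\xi\in\CC$. Fubini's theorem gives the
assertion.

(2) Let $g_k(y_k,\dots,y_n)$ be $1/(y_k\cdots y_m)$ where $|f_l|\le y_l$ for
$k\le l\le m$, and $0$ elsewhere. We show by descending induction that each
$g_k$ is in $L^s$ for some $s>1$. This holds for $g_{m+1}=1$. Suppose that
$g_{k+1}\in L^t$, and let $1<s<t$. Integrating first over
$|f_k|\le y_k\le1$, and then using H\"older's inequality, we get
\[
(s-1)\int g_k^s\le\int g_{k+1}^s|f_k|^{1-s}
\le\Bigl(\int g_{k+1}^t\Bigr)^{s/t}\Bigl(\int|f_k|^{-\eta}\Bigr)^{1-s/t},
\]
where $\eta=t(s-1)/(t-s)$. By (1) this is finite for $s$ close to $1$. Since
$Q$ has finite measure, $g_1$ is integrable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:average}]
The form $p_J^*\mu_J$ on $\nu^\circ$ vanishes at the critical points of
$p_J|_{\nu^\circ}$, and elsewhere this map is a local diffeomorphism. By (N3)
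and (S2), there is an $M$ such that almost all its fibers have at most $M$
points. The change of variables formula gives
\[
\int_{\nu^\circ}|p_J^*\mu_J|=\int_Y\#(\nu^\circ\cap F_y)\,|\mu_J|
\le M\int_{p_J(\nu^\circ)}|\mu_J| .
\]
If the last integral is finite, then the same formula with signs, together
with (N3), proves the proposition.

To prove the finiteness we may assume that $J=\{1,\dots,m\}$. Permutations
and inversions of $z_1,\dots,z_m$ preserve the inequalities \eqref{eq:adm},
and the induced maps of $Y$ preserve $|\mu_J|$. So it is enough to consider
the image of the part of $\nu^\circ$ contained in
\[
S=\nu\cap\{|z_1|\le\dots\le|z_m|\le1\}.
\]
This image lies in $B=\{y\in Q\mid F_y\cap S\ne\emptyset\}$. The set $B$ is
compact and semi-algebraic, being a projection of
$\{(y,z)\in Q\times S\mid z\in F_y\}$.

Let $1\le k\le m$. The set $S_k=S\cap\{z_1=\dots=z_k=0\}$ is thin in
$P^{n-k}$. Indeed, outside $\bD^{n-k}$ it meets a face of codimension
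$l\ge0$ in dimension at most $n-2k-2l<n-k-l$. Let
$f_k\in\CC[y_{k+1},\dots,y_n]$ be the non-zero polynomial given by
Lemma \ref{lem:thin} for $S_k$. If $y\in B$ and $y_k=0$, then every point of
$F_y\cap S$ lies in $S_k$, and so $f_k(y)=0$. By (S3), after replacing $f_k$
with $cf_k^N$, we have
\[
|f_k(y_{k+1},\dots,y_n)|\le y_k\qquad(y\in B).
\]
The density of $|\mu_J|$ is a constant multiple of $1/(y_1\cdots y_m)$. It is
integrable on $B$ by Lemma \ref{lem:calculus} (2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:count}}\label{subsec:count}
By Lemma \ref{lem:link} (2), no simplex of $\gamma$ contains two members of
$\Sigma$. Hence
\[
\gamma=\gamma_0+\sum_{\tau\in\Sigma}\lambda_\tau*\tau ,
\]
where $\gamma_0$ is the sum of the terms of $\gamma$ containing no member of
$\Sigma$. The set $|\gamma_0|\cap\bH^n$ is thin. Indeed, outside $\bD^n$ it
has dimension at most $n-2$, which settles the faces of codimension $0$ and
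$1$. For codimension $k\ge2$ we use \eqref{eq:adm} and $n+1-2k<n-k$. Also,
each $\dot\tau$ is thin in $P^{n-1}$. By Lemma \ref{lem:thin}, almost all
$y\in Y$ satisfy
\begin{equation}\label{eq:generic}
|\gamma_0|\cap E_y=\emptyset,\qquad
\dot\tau\cap F_{y^\tau}=\emptyset\quad\text{for all }\tau\in\Sigma .
\end{equation}
Fix such a $y$. Then $N_y(\delta\gamma_0)=0$ by (N1), and the proposition
follows from the next lemma.

\begin{lemma}
For $\tau\in\Sigma$, the cycle $\delta(\lambda_\tau*\tau)$ misses $E_y$, and
\[
N_y\bigl(\delta(\lambda_\tau*\tau)\bigr)=
\begin{cases}
(-1)^{j(\tau)-1}w_\tau N_{y^\tau}(\tau)&\text{if }j(\tau)\notin J,\\
0&\text{if }j(\tau)\in J.
\end{cases}
\]
\end{lemma}

\begin{proof}
Moving the $j$-th coordinate to the first place multiplies the orientation of
$Y$ by $(-1)^{j-1}$. So we may assume that $j(\tau)=1$. Write $z=(z_1,z')$,
$y=(y_1,y')$, $\lambda=\lambda_\tau$ and $X=|\lambda*\tau|$. We will deform
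the join $\lambda*\tau$ into a product.

Choose a vertex $v$ of $\tau$, and let $C=|\lambda*v|$ be the cone over
$|\lambda|$. Define
\[
h:C\times\tau\to X,\qquad
h\bigl(tx+(1-t)v,\;u\bigr)=tx+(1-t)u
\quad(x\in|\lambda|,\ 0\le t\le1).
\]
This map is cellular. For each edge $e=[x_0,x_1]$ of $\lambda$, it sends the
interior of $(e*v)\times\tau$ homeomorphically onto the interior of $e*\tau$.
It preserves orientations, as one sees at $(v,v)$: both cells are oriented by
$x_0-v$, $x_1-v$ followed by an oriented basis of $\tau$. Thus $h$ carries the
chain $(\lambda*v)\times\tau$ to $\lambda*\tau$. It therefore carries the
boundary
\[
\beta=\lambda\times\tau+(\lambda*v)\times\delta\tau
\]
of that chain to $\delta(\lambda*\tau)$. (For $n=1$ the second term is
absent.)

For $c\in C$, $u\in\tau$ and $0\le s\le1$, put $c_s=(1-s)c+sv$ and
$u_s=(1-s)u+sv$, and define
\[
h_s(c,u)=\bigl(z_1(h(c,u_s)),\ z'(h(c_s,u))\bigr)\in P^1\times P^{n-1}.
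\]
Then $h_0=h$. Since $h(c,v)=c$ and $h(v,u)=u$, we have
$h_1(c,u)=(z_1(c),z'(u))$.

\medskip
\noindent\textbf{Claim.} If $h_s(c,u)\in E_y$, then $c=v$ and
$u\notin\dot\tau$. In particular, $h_s(|\beta|)$ misses $E_y$ for all $s$.

\medskip
\noindent\emph{Proof of the claim.}
Put $q=h(c_s,u)\in X$. Since $z'(q)\in F_{y'}$, we have $q\notin\dot\tau$ by
\eqref{eq:generic}. By Lemma \ref{lem:link}, $X\cap\bH^n=\tau$, and
$\tau^\circ$ meets no $H_{j,\alpha}$ with $j\ge2$. Hence no coordinate of
$z'(q)$ is $0$ or $\infty$. But $h_s(c,u)\in\bH^n$, so its first coordinate
is $0$ or $\infty$. This gives $h(c,u_s)\in X\cap\bH^n=\tau$, which means that
$c=v$. Then $u=q\notin\dot\tau$, and the claim is proved.

\medskip
By the claim, $\delta(\lambda*\tau)=h_0(\beta)$ lies in $P^n-E_y$, and it is
homologous there to
\[
h_1(\beta)=z_1(\lambda)\times\tau+z_1(\lambda*v)\times\delta\tau .
\]
The second term misses $F_y$ by \eqref{eq:generic}, so it contributes nothing
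to $N_y$. In the first term, $z_1(\lambda)$ is a cycle in $\CC^*$ with
winding number $w_\tau$. The lemma now follows from (N2).
\end{proof}

This proves Proposition \ref{prop:count}, and with it Theorem \ref{thm:main}.

\begin{thebibliography}{HKT2}

\bibitem[BCR]{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy,
\emph{Real algebraic geometry},
Ergeb. Math. Grenzgeb. (3) \textbf{36}, Springer, 1998.

\bibitem[BK]{BK}
S.~Bloch and I.~Kriz,
\emph{Mixed Tate motives},
Ann. of Math. (2) \textbf{140} (1994), 557--605.

\bibitem[HKT1]{HKT1}
M.~Hanamura, K.~Kimura and T.~Terasoma,
\emph{Integrals of logarithmic forms on semi-algebraic sets and a generalized
Cauchy formula, Part I: convergence theorems},
arXiv:1509.06950.

\bibitem[HKT2]{HKT2}
M.~Hanamura, K.~Kimura and T.~Terasoma,
\emph{Integrals of logarithmic forms on semi-algebraic sets and a generalized
Cauchy formula, Part II: generalized Cauchy formula},
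arXiv:1604.03216.

\bibitem[KLM]{KLM}
M.~Kerr, J.~Lewis and S.~M\"uller-Stach,
\emph{The Abel--Jacobi map for higher Chow groups},
Compos. Math. \textbf{142} (2006), 374--396.

\bibitem[Kh]{Kh}
A.~G.~Khovanskii,
\emph{On a lemma of Kontsevich},
Funct. Anal. Appl. \textbf{31} (1997), no.~4, 296--298.

\bibitem[Ki1]{Ki1}
K.~Kimura,
\emph{Semi-algebraic chains on projective varieties and the Abel--Jacobi map
for higher Chow cycles},
arXiv:1907.01699.

\bibitem[Ki2]{Ki2}
K.~Kimura,
\emph{An application of a Hodge realization of Bloch--Kriz mixed Tate
motives},
arXiv:2412.12421.

\bibitem[Li]{Li}
M.~Li,
\emph{Integral regulators for higher Chow complexes},
arXiv:1805.04646.

\end{thebibliography}

\end{document}
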